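\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\had}{\mathrm{had}}
\newcommand{\SORT}{k\text{-}\mathrm{SORT}}
\newcommand{\CAL}{k\text{-}\mathrm{CAL}}
\newcommand{\riw}{\rho^{\mathrm{iw}}}
\newcommand{\rall}{\rho^{\mathrm{all}}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Committees of Peers for a Finite Agenda}
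\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee of $k$ voters decides $m$ binary issues on behalf of a population. Its membership and its voting rule may depend on the pairwise distances between voters. Meir, Sandomirskiy, and Tennenholtz showed that a uniformly random committee approximates the optimal social cost within $1+\Theta(1/\sqrt k)$, and that no committee voting issue by issue does better if $m$ is unbounded.

We find the optimal guarantee as a function of both $k$ and $m$. It equals $1$ for $k\ge m$. Uniformly in $m>k$, it equals
\[
1+\kappa\sqrt{\tfrac1k-\tfrac1m}+o\big(\tfrac1{\sqrt k}\big),\qquad \kappa=2\max_{t>0}t\,\Phi(-t)\approx0.34,
\]
and it is achieved by a weighted majority vote. If the committee may use an arbitrary decision procedure, the optimal ratio is still $1+\Theta\big(\sqrt{1/k-1/m}\big)$ for all $k\le m-12$. In both models, sortition is asymptotically optimal if and only if $m/k\to\infty$.
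\end{abstract}

\section{Introduction}
How many representatives does an agenda of $m$ issues require? When is a lottery the best way to choose them?

We study these questions in the model of \citet{MST}. Each of $n$ voters has an opinion on each of $m$ binary issues and pays one unit for every decision she opposes. A committee of $k$ voters takes the decisions. The designer knows how often any two voters disagree, but only the members reveal their opinions. A rule is judged by its approximation ratio, which compares its expected social cost with that of a referendum on every issue, in the worst case over preferences.

The main theorem of \citet{MST} concerns $k$-sortition, the majority vote of a uniformly random committee. Its ratio is at most $1+3.64/\sqrt k$, and the order $1/\sqrt k$ is tight. They also prove that, with $m=n!$ issues, sortition is optimal among distance-based rules whose committee treats the issues separately. At the other extreme, they give a delegation rule whose error decays like $\exp(-k/(2m)^m)$, provided that the issues are i.i.d.\ across the population. These results leave the best guarantee undetermined between the two extremes, for example when the number of issues is comparable to the number of seats.

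\subsection{Our results}
Let $\Phi$ be the standard normal distribution function, write $y_+=\max\{y,0\}$, and put
\[
\sigma=\sigma(k,m)=\sqrt{\Big(\frac1k-\frac1m\Big)_+},\qquad
\kappa=2\max_{t>0}t\,\Phi(-t)\approx 0.34 .
\]
Our main result is that, in the class of rules considered by \citet{MST}, the best approximation ratio for $k$ seats and $m$ issues is
\begin{equation}\label{eq:main}
1+\kappa\,\sigma(k,m)+o\big(1/\sqrt k\big)\qquad\text{as }k\to\infty,\text{ uniformly in }m
\end{equation}
(Theorems~\ref{th:upper} and~\ref{th:iw}). We make no assumption on preferences. The rule that attains~\eqref{eq:main} uses the distances to replace the population by $m+1$ weighted voters, and holds a lottery among those. To leading order, it achieves with $k_0m/(k_0+m)$ seats what sortition achieves with $k_0$.

With $m$ seats, a deterministic rule attains the optimal cost exactly. With $m-2$ seats no distance-based rule does, and for odd $m$ even $m-1$ seats are too few (Example~\ref{ex:circle}).

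We then remove the assumption that the committee treats issues separately (Theorem~\ref{th:all}). The optimal ratio remains $1+\Theta(\sigma)$, with absolute constants, for all $k\le m-12$. It is $1+(\kappa+o(1))/\sqrt k$ when $k$ and $m/k$ both tend to infinity. Hence sortition is asymptotically optimal precisely when the number of issues per seat grows without bound (Corollary~\ref{cor:sort}). The exact optimality theorem of \citet{MST} also holds without the assumption (Proposition~\ref{prop:exact}).

\paragraph{Structure of the paper.}
Section~\ref{sec:model} fixes notation. Section~\ref{sec:upper} constructs the rules, Section~\ref{sec:iw} proves the matching lower bound, and Section~\ref{sec:all} deals with arbitrary decision procedures. Section~\ref{sec:disc} lists what remains open. The longer arguments are outlined in the text and given in full in the appendices.

\subsection{Related literature}
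The closest work is \citet{MST}. We use their observation that distances carry no information about an equidistant population. Later papers study the social cost of random panels in richer domains. \citet{CMP} treat finite sets of alternatives in a metric space, and \citet{BFPV} treat facility location and participatory budgeting. \citet{CKP} study uniform samples as coresets for the geometric median. In these works the sample size for accuracy $\varepsilon$ grows at least like $\varepsilon^{-2}$. We are not aware of earlier bounds that determine how the guarantee of distance-based committees depends on $m$.

The number $\kappa/2\approx0.17$ is the classical minimax regret for guessing the sign of a normal mean; see \citet{HP} and \citet{Stoye} for this theory. Its appearance for plain sortition is a routine consequence of the normal approximation. Our contribution is the term $-1/m$ and the lower bounds that match it.

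\paragraph{Delegation and sampling.}
Proxy voting weights a representative by the number of voters closest to her \citep{Coh}. Our weights come instead from survey sampling. Matching the population means is the aim of balanced sampling \citep{DT04}, inverse-probability weights are due to \citet{HT}, and our pairwise merging of weights is a variant of the pivotal method \citep{DT98}. Obtaining a sparse convex combination from a variance bound is Maurey's empirical method.

\paragraph{Designs.}
Our hard profiles are assembled from Hadamard matrices. The block products are in the spirit of \citet{Kha} and \citet{Dita}. The proof of Lemma~\ref{lm:design} also uses the standard design-theoretic device of breaking a block into the blocks of a smaller design.

\section{The model}\label{sec:model}
We denote the two alternatives by $\pm1$. A profile is a matrix $X\in\{\pm1\}^{n\times m}$ whose row $x_i$ lists the opinions of voter $i$. The social cost of an outcome $z\in\{\pm1\}^m$ is $\SC(z)=\sum_i d(x_i,z)$, where $d$ is the Hamming distance. In terms of the vector of margins $\mu=\frac1n\sum_i x_i$,
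\begin{equation}\label{eq:cost}
\frac{\SC(z)}n=\Opt+\Loss(z),\qquad
\Opt=\frac12\sum_{j=1}^m(1-|\mu_j|),\qquad
\Loss(z)=\sum_{j=1}^m(-z_j\mu_j)_+ .
\end{equation}
Thus $\Opt\le m/2$ is the optimal cost per voter.

The following notions are those of \citet{MST}. A rule is designed for a given $m$ and is defined for all $n\ge k$.

\begin{definition}[committee rules]
A \emph{distance-based $k$-committee rule} draws a pair $(C,h)$ from a distribution that depends on $X$ only through the distances $d(x_i,x_{i'})$. Here $C$ is a set of $k$ voters, and $h$ is a possibly randomized map from their rows $X|_C$ to an outcome $z$. The rule has an \emph{issue-wise vote} if, for every such $h$ and every $j$, the law of $z_j$ depends only on column $j$ of $X|_C$.
\end{definition}

An example of an issue-wise vote is the weighted majority with weights $w_i\ge0$. It sets $z_j=1$ if $\sum_{i\in C}w_ix_{i,j}\ge0$, and $z_j=-1$ otherwise. The rule $\SORT$ draws $C$ uniformly and uses simple majority, with a fair coin for ties.

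\begin{definition}[optimal guarantees]
The ratio $\AR_{n,m}(g)$ is the least $a\in[1,\infty]$ such that $\E\,\Loss(z)\le(a-1)\Opt$ on all $n\times m$ profiles, and $\AR_m(g)=\sup_{n\ge k}\AR_{n,m}(g)$. We write $\rall(k,m)$ for the infimum of $\AR_m(g)-1$ over all distance-based $k$-committee rules, and $\riw(k,m)$ for the infimum over those with an issue-wise vote.
\end{definition}

Clearly $\rall\le\riw$. Both quantities are nondecreasing in $m$, and the same is true for fixed $n$. Indeed, a rule for $m$ issues can be run on a shorter agenda by appending issues on which everybody votes $+1$, and this changes neither the distances nor $\Opt$. We call this \emph{padding}.

Throughout, $t_*\approx0.75$ maximizes $t\,\Phi(-t)$.

\section{Calibrated committees outperform sortition}\label{sec:upper}
The distances determine the Gram matrix $G=XX^\top$, since $\langle x_i,x_{i'}\rangle=m-2d(x_i,x_{i'})$. For a vector of weights $w$, put $\mu(w)=\sum_iw_ix_i$. Then
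\begin{equation}\label{eq:gram}
\|\mu(w)-\mu\|^2=\big(w-\tfrac1n\one\big)^\top G\,\big(w-\tfrac1n\one\big).
\end{equation}
So the designer can tell how well a weighted committee reproduces the margins, although she knows none of them.

\begin{example}[$m$ seats suffice]\label{ex:cara}
The vector $\mu\in\mathbb R^m$ lies in the cone generated by the rows. By Carath\'eodory's theorem for cones, $\mu=\mu(w)$ for some $w\ge0$ with at most $m$ nonzero entries. By~\eqref{eq:gram}, such a $w$ can be chosen as a function of the distances. The weighted majority with these weights has zero loss. Hence $\riw(k,m)=0$ for $k\ge m$. Here and below, spare seats go to voters of weight zero.
\end{example}

For $k<m$ we use the version of Carath\'eodory's theorem for convex hulls and then sample.

\begin{definition}[$\CAL$: calibrated sortition]
Let $64\le k<m$ and $k'=k-k^{2/3}$.
\begin{enumerate}
\item Using only the distances, choose a probability vector $w$ with $\mu(w)=\mu$ and at most $m+1$ nonzero entries. If it has at most $k$, use the weighted majority with weights $w$ and stop.
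\item Choose $\lambda$ so that the numbers $\pi_i=\min\{1,\lambda w_i\}$ sum to $k'$. Put each voter $i$ into a set $S$ independently with probability $\pi_i$. Redraw $S$ until $\big||S|-k'\big|\le k^{2/3}$.
\item Seat the members of $S$ and use the weighted majority with weights $w_i/\pi_i$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:upper}
\textup{(a)} For all $k$ and $m$, some deterministic distance-based $k$-committee rule with a weighted majority vote satisfies $\AR_m\le1+11\,\sigma(k,m)$.

\textup{(b)} For $64\le k<m$, with an absolute constant in the error term,
\[
\AR_m(\CAL)\le1+\kappa\,\sigma(k,m)+O(k^{-2/3}).
\]
\end{theorem}

\begin{proof}[Proof sketch (see Appendix~\ref{app:upper})]
For (a), we merge the $m+1$ calibrated weights in pairs until $k$ remain, and track the variance this introduces. For (b), the tally on each issue before redrawing is unbiased and has variance at most $1/k'-1/(m+1)$. An issue with margin $t\sigma$ is therefore decided wrongly with probability at most about $\Phi(-t)$, and a wrong decision raises its cost by a fraction of about $2t\sigma$.
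\end{proof}

The number of seats in Example~\ref{ex:cara} cannot be reduced by more than one.

\begin{example}[voters on a circle]\label{ex:circle}
Let $m=2a+1>k$. Index voters and issues by $\Z_m$, and let the supporters of issue $j$ be $j,j+1,\dots,j+a$. Every margin is $1/m$. Voter $i$ supports both issues $i-a$ and $i$, whereas every other voter supports exactly one of them. Reversing these two opinions of $i$ therefore preserves all distances and reverses both majorities.

Under any distance-based rule, some voter $i$ is left out with probability at least $1/m$. When she is, the committee cannot distinguish the two profiles, and its losses on them add up to at least $2/m$. So the expected loss is at least $1/m^2$ on one of them, and $\rall(k,m)\ge2/m^3$. By padding, this bound also holds for even $m\ge k+2$.
\end{example}

\section{Calibration is asymptotically optimal}\label{sec:iw}
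An issue-wise vote can be far more intricate than a weighted majority, since it may apply a different Boolean function to each issue. To leading order, this freedom is of no use.

\begin{theorem}\label{th:iw}
As $k\to\infty$, uniformly in $m$,
\[
\riw(k,m)=\kappa\,\sigma(k,m)+o\big(1/\sqrt k\big).
\]
\end{theorem}

Call a profile \emph{equidistant} if all pairs of distinct voters are at the same distance. On such profiles, sortition cannot be beaten in the worst case by an issue-wise vote. To match Theorem~\ref{th:upper}, we need one with almost as many voters as issues, and with nearly all margins at the most harmful value.

\begin{lemma}\label{lm:design}
Fix $\tau>0$. As $m\to\infty$, there are equidistant profiles with $m$ issues and $n=(1+o(1))m$ voters in which all but $o(m)$ columns have the same sum $s=(\tau+o(1))\sqrt m$.
\end{lemma}

\begin{proof}[Proof sketch of Lemma~\ref{lm:design} and Theorem~\ref{th:iw} (see Appendix~\ref{app:iw})]
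We divide the voters into blocks of equal size. On each issue a block is either unanimous or evenly split, and Hadamard matrices make the split parts of different blocks orthogonal. A finite geometry prescribes where the blocks are unanimous. It makes all distances equal, so that the blocks are invisible to the designer, and it puts the same number of unanimous blocks on almost every issue. The theorem follows by taking $\tau\sim t_*\sqrt{m/k-1}$.
\end{proof}

\section{Committees that see the whole agenda}\label{sec:all}
A committee that sees all of $X|_C$ could combine it with the distances and try to reconstruct the missing rows. We now allow this. For very long agendas, a short argument shows that it does not help.

\begin{proposition}\label{prop:exact}
If $k\le n$ and $m\ge2^n$, every distance-based $k$-committee rule $g$ satisfies $\AR_{n,m}(g)\ge\AR_{n,1}(\SORT)$.
\end{proposition}

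Shorter agendas require new profiles, because the members' opinions may identify every column of a given one.

\begin{theorem}\label{th:all}
\textup{(a)} There is an absolute constant $c>0$ such that, for all $1\le k\le m-12$,
\[
c\,\sigma(k,m)\le\rall(k,m)\le\riw(k,m)\le11\,\sigma(k,m).
\]
\textup{(b)} For every $\varepsilon>0$ there is $\Lambda$ such that $\rall(k,m)\ge(\kappa-\varepsilon)/\sqrt k$ whenever $k\ge\Lambda$ and $m\ge\Lambda k$.
\end{theorem}

\begin{proof}[Proof sketch (see Appendix~\ref{app:all})]
For (a), the voters receive random rows of Hadamard matrices, and $\Theta(m-k)$ rows stay unused. The unused rows determine the margins. The committee cannot tell them from the rows of non-members.

For (b), we plant a margin of about $\pm t_*/\sqrt k$ on each issue and spread it over many mutually orthogonal groups of bounded size. A small fraction of extra issues makes the distances independent of the planted signs. An entropy bound shows that these extra issues reveal almost nothing about a typical sign.
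\end{proof}

\begin{corollary}[when sortition is optimal]\label{cor:sort}
Let $k\to\infty$ and $m=m(k)$. Then $\AR_m(\SORT)=1+(\kappa+o(1))/\sqrt k$. For both $\rho=\riw$ and $\rho=\rall$,
\[
\frac{\rho(k,m)}{\AR_m(\SORT)-1}\to1\quad\Longleftrightarrow\quad\frac mk\to\infty .
\]
If $k/m\to\alpha\le1$, the quotient for $\riw$ tends to $\sqrt{1-\alpha}$.
\end{corollary}

\section{Discussion}\label{sec:disc}
To a designer who knows the distances, a population of any size is essentially no harder to represent than one of $m$ voters. This knowledge is valuable when the committee is at least a constant fraction of the agenda, and asymptotically worthless otherwise. Calibration does need accurate distances on the actual agenda, and we claim no incentive properties for it. Sortition needs no information and is strategyproof.

Two questions remain open. For committees that see the whole agenda, we do not determine the leading constant when $m/k$ is bounded. Also, when $m-k=o(k)$, the error term in Theorem~\ref{th:iw} may exceed the main term. In that range Theorem~\ref{th:all}(a) gives the order of magnitude, except for the eleven values $m-11\le k\le m-1$.

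\begin{thebibliography}{99}
\bibitem[Bikelis(1966)]{Bik} A.~Bikelis. Estimates of the remainder term in the central limit theorem. \emph{Litovsk. Mat. Sb.} 6, 1966.
\bibitem[Brustle et~al.(2025)]{BFPV} J.~Brustle, S.~Fioravanti, T.~Ponitka, and J.~Vollen. The panel complexity of sortition: Is 12 angry men enough? arXiv:2504.20508, 2025.
\bibitem[Caragiannis et~al.(2024)]{CMP} I.~Caragiannis, E.~Micha, and J.~Peters. Can a few decide for many? The metric distortion of sortition. \emph{ICML}, 2024.
\bibitem[Carmel et~al.(2026)]{CKP} A.~Carmel, R.~Krauthgamer, and N.~Petruschka. Optimal stable coresets for geometric median via uniform sampling. arXiv:2606.30348, 2026.
\bibitem[Cohensius et~al.(2017)]{Coh} G.~Cohensius, S.~Mannor, R.~Meir, E.~Meirom, and A.~Orda. Proxy voting for better outcomes. \emph{AAMAS}, 2017.
\bibitem[Di\c{t}\u{a}(2004)]{Dita} P.~Di\c{t}\u{a}. Some results on the parametrization of complex Hadamard matrices. \emph{J. Phys. A} 37, 2004.
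\bibitem[Deville and Till\'e(1998)]{DT98} J.-C.~Deville and Y.~Till\'e. Unequal probability sampling without replacement through a splitting method. \emph{Biometrika} 85, 1998.
\bibitem[Deville and Till\'e(2004)]{DT04} J.-C.~Deville and Y.~Till\'e. Efficient balanced sampling: The cube method. \emph{Biometrika} 91, 2004.
\bibitem[Hirano and Porter(2009)]{HP} K.~Hirano and J.~R.~Porter. Asymptotics for statistical treatment rules. \emph{Econometrica} 77, 2009.
\bibitem[Horvitz and Thompson(1952)]{HT} D.~G.~Horvitz and D.~J.~Thompson. A generalization of sampling without replacement from a finite universe. \emph{J. Amer. Statist. Assoc.} 47, 1952.
\bibitem[Kharaghani(1985)]{Kha} H.~Kharaghani. New class of weighing matrices. \emph{Ars Combin.} 19, 1985.
\bibitem[Matom\"aki et~al.(2017)]{MMS} K.~Matom\"aki, J.~Maynard, and X.~Shao. Vinogradov's theorem with almost equal summands. \emph{Proc. London Math. Soc.} 115, 2017.
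\bibitem[Meir et~al.(2021)]{MST} R.~Meir, F.~Sandomirskiy, and M.~Tennenholtz. Representative committees of peers. \emph{J. Artificial Intelligence Res.} 71:401--429, 2021. arXiv:2006.07837.
\bibitem[Paley(1933)]{Paley} R.~E.~A.~C.~Paley. On orthogonal matrices. \emph{J. Math. and Phys.} 12, 1933.
\bibitem[Stoye(2009)]{Stoye} J.~Stoye. Minimax regret treatment choice with finite samples. \emph{J. Econometrics} 151, 2009.
\bibitem[Vatutin and Mikhailov(1982)]{VM} V.~A.~Vatutin and V.~G.~Mikhailov. Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory Probab. Appl.} 27, 1982.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{th:upper}(a)]
By Example~\ref{ex:cara} we may assume $k<m$. For a probability vector $w$, let
\[
V(w)=m-\|\mu(w)\|^2=\sum_{i<i'}w_iw_{i'}\|x_i-x_{i'}\|^2 .
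\]
Start from a $w$ with $\mu(w)=\mu$ and at most $m+1$ nonzero entries. For it, $V(w)$ equals $V_0=\sum_j(1-\mu_j^2)\le4\,\Opt$.

While the support has size $s>k$, pick the pair $i,i'$ in the support with the smallest term in the sum above. This term is at most $V(w)/\binom s2$. Give the combined weight to $i$ with probability $w_i/(w_i+w_{i'})$, and to $i'$ otherwise. The increment of $\mu(w)$ has mean zero and expected squared norm $w_iw_{i'}\|x_i-x_{i'}\|^2$. Hence the expected new value of $V$ is at least $\frac{(s-2)(s+1)}{s(s-1)}V(w)$. The final vector $\hat w$ satisfies $\E\mu(\hat w)=\mu$, and so
\[
\E\|\mu(\hat w)-\mu\|^2=V_0-\E V(\hat w)
\le V_0\Big(1-\prod_{s=k+1}^{m+1}\frac{(s-2)(s+1)}{s(s-1)}\Big)=\eta^2V_0,
\]
where $\eta^2=\frac{2(m+1-k)}{(k+1)m}\le\min\{1,4\sigma^2\}$.

The rule chooses a probability vector $w^*$ that minimizes~\eqref{eq:gram} among those with at most $k$ nonzero entries. We have shown that $\|\mu(w^*)-\mu\|^2\le4\eta^2\Opt$. In particular, the loss is zero if $\Opt=0$.

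Otherwise, let $W$ be the set of issues with $z_j\mu_j<0$. For $j\in W$ we have $|\mu_j|\le|\mu_j(w^*)-\mu_j|$. Also $|W|=\sum_W(1-|\mu_j|)+\sum_W|\mu_j|\le2\,\Opt+\Loss$. By the Cauchy--Schwarz inequality,
\[
\Loss^2\le(2\,\Opt+\Loss)\cdot4\eta^2\Opt .
\]
Therefore $\Loss/\Opt\le2\eta^2+\sqrt{4\eta^4+8\eta^2}\le(2+\sqrt{12})\eta\le11\sigma$.
\end{proof}

For part (b) we use the non-uniform Berry--Esseen inequality \citep{Bik}. It states that, for independent centered $\xi_i$ of total variance $v>0$, all real $t$, and an absolute constant $A$,
\[
\Big|\P\Big(\sum_i\xi_i\le t\sqrt v\Big)-\Phi(t)\Big|\le\frac{A\sum_i\E|\xi_i|^3}{v^{3/2}(1+|t|)^3}.
\]

\begin{lemma}\label{lm:one}
Let $Y=u+\sum_i\xi_i$, where $0<u\le\frac12$ and the $\xi_i$ are independent and centered, with $|\xi_i|\le2/k$ and total variance $v$. Then
\[
\frac{2u}{1-u}\,\P(Y\le0)\le\kappa\sqrt v+4v+\frac{4A}k .
\]
\end{lemma}
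\begin{proof}
We may assume $v>0$. Put $t=u/\sqrt v$. Since $\sum\E|\xi_i|^3\le2v/k$,
\[
u\,\P(Y\le0)\le\sqrt v\,t\,\Phi(-t)+\frac{2A}k\cdot\frac t{(1+t)^3}\le\frac{\kappa\sqrt v}2+\frac{2A}k.
\]
Chebyshev's inequality gives $u^2\,\P(Y\le0)\le v$. Now use $2u/(1-u)\le2u+4u^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}(b)]
If the rule stops in Step 1, its loss is zero. Otherwise $\lambda$ exists and $\lambda\ge k'\ge3k/4$. Consider a single draw of $S$. Let $I_i$ be the indicator of $i\in S$, and let $\mathcal A$ be the event that the draw is accepted. Chebyshev's inequality gives $\P(\mathcal A)\ge1-k^{-1/3}$.

Fix an issue $j$. If $\mu_j=0$ there is no loss. We will count ties as errors, so by symmetry we may assume $u=\mu_j>0$. The issue contributes $p=(1-u)/2$ to $\Opt$. Since $w_i/\pi_i=1/\lambda$ whenever $0<\pi_i<1$, the tally is
\[
Y=\sum_{i\in S}\frac{w_i}{\pi_i}x_{i,j}=u+\frac1\lambda\sum_i(I_i-\pi_i)x_{i,j}.
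\]
At most $m+1$ of the $\pi_i$ are nonzero, so $\sum\pi_i^2\ge k'^2/(m+1)$. The variance of $Y$ is thus
\[
v=\frac1{\lambda^2}\sum_i\pi_i(1-\pi_i)\le\frac1{k'}-\frac1{m+1}=\sigma^2+O(k^{-4/3}).
\]
If $u\le\frac12$, Lemma~\ref{lm:one} gives
\begin{equation}\label{eq:issue}
u\,\P(Y\le0,\ \mathcal A)\le p\,\big(\kappa\sigma+O(k^{-2/3})\big).
\end{equation}
Suppose $u>\frac12$, so that $p<\frac14$. On $\mathcal A$, the total weight of the committee is $1+(|S|-k')/\lambda\ge\frac23$. An error therefore requires the members who vote $-1$ to have weight at least $\frac13$. Their weight has mean $p$ and variance at most $p/\lambda$, so this has probability at most $144p/\lambda$. Thus~\eqref{eq:issue} holds in this case too.

Divide~\eqref{eq:issue} by $\P(\mathcal A)$, sum over the issues, and note that $\sigma k^{-1/3}\le k^{-5/6}$.
\end{proof}

\section{Proofs for Section~\ref{sec:iw}}\label{app:iw}
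We use two known facts here and in Appendix~\ref{app:all}.

First, a Hadamard matrix, that is, a square $\pm1$ matrix with orthogonal rows, exists in order $2(p+1)$ for every odd prime $p$ \citep{Paley}. Its first row and column can be taken to consist of ones. Let $\had(y)$ be the least order of a Hadamard matrix that is at least $y$. By the prime number theorem, $\had(y)\sim y$ as $y\to\infty$.

Second, a hypergeometric variable is distributed as a sum of independent Bernoulli variables \citep{VM}. Hence the sum of $k$ entries, sampled without replacement from $n$ signs with average $u$, is asymptotically normal whenever its variance $k(1-u^2)\frac{n-k}{n-1}$ tends to infinity.

\begin{proof}[Proof of Lemma~\ref{lm:design}]
Take a prime $\ell$ with $\beta=\tau^2/\ell^3<1$, and a prime $q\ge K=\ell^3$. We will let $q\to\infty$ first and $\ell\to\infty$ afterwards.

\paragraph{A set system.}
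Call the $K$ points of $\F_\ell^3$ \emph{colors}, and let $\mathcal E$ be the set of affine lines of $\F_\ell^3$. Each line has $\ell$ colors, and any two colors lie on exactly one line. Each color lies on $r=\ell^2+\ell+1$ lines, and $|\mathcal E|=\ell^2r$.

Give the colors distinct slopes $\lambda_c\in\F_q$, and fix $B\subset\F_q$ of size $b=\lfloor\beta q\rfloor$. Form a ground set with two kinds of elements:
\begin{itemize}
\item \emph{heavy} elements $(u,v)\in\F_q^2$ with $u\notin B$;
\item \emph{light} elements $(u,v,e)\in\F_q^2\times\mathcal E$ with $u\in B$.
\end{itemize}
For a color $c$ and $a\in\F_q$, let $S_{c,a}$ consist of the heavy elements with $v=\lambda_cu+a$ and the light elements with $v=\lambda_cu+a$ and $c\in e$. Each of these sets has size $R_0=q+b(r-1)$, and
\begin{enumerate}
\item[(i)] distinct sets of the same color are disjoint;
\item[(ii)] two sets of different colors share exactly one element;
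\item[(iii)] each light element belongs to exactly $\ell$ sets.
\end{enumerate}
For (ii), note that the two lines in $\F_q^2$ meet in one point $(u,v)$. If $u\in B$, exactly one $e$ contains both colors.

Put $R=\had(R_0)$, and enlarge each set by $R-R_0$ new elements of its own. The ground set now has $T_0=bq\ell^2r+q(q-b)+Kq(R-R_0)$ elements. Put $L=\had(T_0/R)$, and add elements that belong to no set until the ground set $\Omega$ has size $RL$. Properties (i)--(iii) still hold. We have $q\le R$, and (i) implies $q\le L$.

\paragraph{The profile.}
Let $K'=\had(K+1)$. From Hadamard matrices of orders $K'$, $R$, and $L$, take
\begin{itemize}
\item orthogonal vectors $A_c\in\{\pm1\}^{K'}$, one for each color, all orthogonal to $\one$;
\item orthogonal vectors $F_a\in\{\pm1\}^R$, one for each $a\in\F_q$;
\item a Hadamard matrix $(H_{i,y})_{i\in[L],\,y\in\Z_L}$ whose column $0$ consists of ones.
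\end{itemize}
Regard the indices $a$ as the elements $0,\dots,q-1$ of $\Z_L$. By (i), for each color $c$ there is a bijection $(\varphi_c,\psi_c):\Omega\to\Z_L\times[R]$ with $S_{c,a}=\varphi_c^{-1}(a)$ for all $a$. For $i\in[L]$ and $\omega\in\Omega$, define
\[
f_{c,a,i}(\omega)=\begin{cases}0,&\omega\in S_{c,a},\\ H_{i,\varphi_c(\omega)-a}\,F_a(\psi_c(\omega)),&\omega\notin S_{c,a}.\end{cases}
\]
The voters are the $n=KqL$ triples $(c,a,i)$. Their opinions on $m'=K'(RL+1)$ issues are the $\pm1$ vectors
\[
x_{c,a,i}=\big(\one_{S_{c,a}}\otimes\one+f_{c,a,i}\otimes A_c,\ \ A_c\big).
\]

\paragraph{Distances and column sums.}
By the choice of the $A_c$,
\[
\frac1{K'}\langle x_{c,a,i},x_{c',a',i'}\rangle
=|S_{c,a}\cap S_{c',a'}|+\one\{c=c'\}\big(\langle f_{c,a,i},f_{c,a',i'}\rangle+1\big).
\]
We check that this equals $1$ for any two distinct voters.
\begin{itemize}
\item If $c\ne c'$, this is (ii).
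\item If $c=c'$ and $a\ne a'$, the sets are disjoint, and the inner product of the $f$'s is $\sum_{y\ne a,a'}H_{i,y-a}H_{i',y-a'}\langle F_a,F_{a'}\rangle=0$.
\item If $(c,a)=(c',a')$ and $i\ne i'$, the intersection has size $R$, and the inner product of the $f$'s is $R\sum_{y\ne0}H_{i,y}H_{i',y}=-R$.
\end{itemize}
So the profile is equidistant. The columns $y\ne0$ of $H$ sum to zero, hence $\sum_if_{c,a,i}=0$. By (iii), each of the $K'$ issues attached to a light element has column sum $s=\ell L$.

\paragraph{Sizes.}
As $q\to\infty$ with $\ell$ fixed, $R-R_0=o(q)$, and so
\[
\frac Rq\to P_\ell=1+\beta(r-1),\qquad \frac{RL}{q^2}\to Q_\ell=\beta\ell^2r+1-\beta .
\]
Consequently,
\[
\frac n{m'}\to\frac K{K'P_\ell},\qquad
\frac{\#\{\text{light issues}\}}{m'}\to\frac{\beta\ell^2r}{Q_\ell},\qquad
\frac{s^2}n=\frac L{\ell q}\to\frac{Q_\ell}{\ell P_\ell}.
\]
As $\ell\to\infty$, we have $K'/K\to1$, $P_\ell\to1$, and $Q_\ell\sim\beta\ell^2r\sim\tau^2\ell$. The three limits therefore tend to $1$, $1$, and $\tau^2$.

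For fixed $\ell$ we have $m'\sim K'Q_\ell q^2$, and the ratio of consecutive primes tends to $1$. So for every large $m$ we can choose $q$ with $(1-o(1))m\le m'\le m$ and pad the profile to $m$ issues. Letting $\ell$ grow sufficiently slowly with $m$ completes the proof.
\end{proof}

The next lemma turns random profiles into lower bounds.

\begin{lemma}\label{lm:avg}
Let $X$ be a random profile with $n\ge k$ voters, $m$ issues, and a nonrandom distance matrix. Suppose that $\E\,\Loss(h(X|_C))\ge\lambda$ for every fixed pair $(C,h)$. Then $\rall(k,m)\ge2\lambda/m$. If the hypothesis holds for all issue-wise $h$, then $\riw(k,m)\ge2\lambda/m$.
\end{lemma}
\begin{proof}
The pair drawn by a distance-based rule $g$ is independent of $X$. Hence $\lambda\le\E\,\Loss\le(\AR_m(g)-1)\,m/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iw}]
The upper bound is Theorem~\ref{th:upper}. For the lower bound, by passing to subsequences, it suffices to consider $k\to\infty$ with $k/m\to\alpha\in[0,\infty]$. If $\alpha\ge1$, then $\sigma=o(1/\sqrt k)$ and there is nothing to prove.

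Let $0<\alpha<1$, and take the profile of Lemma~\ref{lm:design} with $\tau=t_*\sqrt{(1-\alpha)/\alpha}$. Following \citet{MST}, permute its voters uniformly at random and multiply it by a uniform random sign $\theta$. The distance matrix does not change.

Fix $C$, an issue-wise $h$, and an issue $j$ whose original column sum is $s$. Let $n_\pm=(n\pm s)/2$. Given $\theta=1$, the members display a particular pattern $y$ with $a$ pluses and $b$ minuses with probability
\[
P(y)=\frac{(n_+)_a\,(n_-)_b}{(n)_k},
\]
where $(n)_k$ denotes a falling factorial. Given $\theta=-1$, the probability is $P(-y)$. Since $n_+>n_-$, cancelling common factors shows that
\begin{equation}\label{eq:lr}
P(y)\le P(-y)\quad\text{whenever }a\le b .
\end{equation}
Thus $\P(z_j\ne\theta)\ge\frac12\sum_y\min\{P(y),P(-y)\}\ge\P(Z<0)$, where $Z$ is the sum of $k$ entries sampled without replacement from the original column.

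The mean of $Z$ is asymptotic to $\alpha\tau\sqrt m$ and its variance to $\alpha(1-\alpha)m$. So $\P(Z<0)\to\Phi(-t_*)$. Each error adds $s/n\sim t_*\sigma$ to the loss, and there are $(1-o(1))m$ such issues. Lemma~\ref{lm:avg} gives
\[
\riw(k,m)\ge(2+o(1))\,t_*\Phi(-t_*)\,\sigma=(\kappa+o(1))\,\sigma .
\]

If $\alpha=0$, use monotonicity to replace $m$ by $\lfloor k/\alpha'\rfloor$ for a fixed $\alpha'\in(0,1)$. This gives $\liminf\sqrt k\,\riw\ge\kappa\sqrt{1-\alpha'}$. Now let $\alpha'\to0$.
\end{proof}

\section{Proofs for Section~\ref{sec:all}}\label{app:all}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
We may assume $\AR_{n,1}(\SORT)>1$. Then some worst one-issue profile for sortition has column sum $s$ with $0<s<n$. List all vectors in $\{\pm1\}^n$ with sum $\pm s$ as the columns of $X$, in uniformly random order. There are at most $2^n$ of them. Neither the distances nor $\Opt$ depend on the order.

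Fix $C$ and condition on all of $X|_C$. Column $j$ is then uniform among the listed vectors that agree with its observed pattern $y$. The odds that its sum is positive are $P(y):P(-y)$. By~\eqref{eq:lr}, following the majority of $y$ minimizes the probability of error. So on every issue, any $h$ errs at least as often as sortition does on the worst one-issue profile. Averaging over $(C,h)$ and padding prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(a)]
The upper bound is Theorem~\ref{th:upper}(a). For the lower bound, suppose first that $m$ is large and $m/2\le k\le m-12$. Put $r=m-k$, and let $s$ be the largest odd integer with $6s+6\le r$. Then $r/24\le s\le m/12$.

\paragraph{The profile.}
Every large odd integer $P$ is a sum of three primes, each equal to $(1+o(1))P/3$ \citep[see][]{MMS}. Apply this to the odd $P$ with $m-3\le2P+6\le m$. Paley's construction gives Hadamard matrices $H^1,H^2,H^3$ of orders $N_b\sim m/3$, with $m-3\le N_1+N_2+N_3\le m$. Normalize their first rows and columns to be ones.

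The agenda consists of three parts, of sizes $N_1,N_2,N_3$. The population consists of one voter who always votes $+1$ and three groups, of even sizes $N_b-1-s$. On part $b$, the voters of group $b$ receive distinct rows of $H^b$ other than the first, by a uniformly random injection. The three injections are independent. Outside part $b$, a fixed half of group $b$ always votes $+1$ and the other half always votes $-1$.

The randomly assigned rows of $H^b$ are orthogonal to one another and to the constant vectors. Hence the distance matrix is nonrandom. We have $n\le m$, and the groups contain at least $m-6-3s\ge k+3s$ voters.

\paragraph{The loss.}
Fix $(C,h)$. Some group $b$ contains $s$ non-members. Fix $s$ of them and let $W'$ be the set of rows of $H^b$ they receive. Let $W$ be the set of the $s$ unassigned rows other than the first. For a column $j\ne1$ of $H^b$, put
\[
A=\sum_{i\in W}H^b_{i,j},\qquad A'=\sum_{i\in W'}H^b_{i,j}.
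\]
This column of $H^b$ sums to zero, the extra voter supplies its first entry, and the other two groups cancel. So $\mu_j=-A/n$.

Given the rows of all voters except the chosen non-members, $(W,W')$ is a uniformly random split of a known set into halves. Thus $(z_j,A)$ and $(z_j,A')$ have the same law, and
\[
\E(-z_j\mu_j)_+=\frac1{2n}\E\big[(z_jA)_++(z_jA')_+\big]\ge\frac{\sqrt s}{2n}\,\P\big(A\ge\sqrt s,\ A'\le-\sqrt s\big).
\]

We claim that, for large $m$, the last probability is at least an absolute constant $c_1>0$. The variables $A,A'$ are the sums of two disjoint random samples of size $s\le(\frac14+o(1))N_b$ from $N_b-1$ signs with sum $-1$. If the claim fails, the probability tends to zero along a sequence with $m\to\infty$ on which $s$ is constant or tends to infinity.
\begin{itemize}
\item If $s$ is constant, then $\P(A=s,\,A'=-s)\to4^{-s}>0$.
\item If $s\to\infty$, then $A$ has mean $O(1)$ and, eventually, variance in $[s/2,s]$. By asymptotic normality, $\P(\sqrt s\le A\le2\sqrt s)$ stays bounded away from zero. Given any $W$ in this event, $A'$ has negative mean and, eventually, variance in $[s/2,s]$. So the conditional probability of $A'\le-\sqrt s$ also stays bounded away from zero.
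\end{itemize}
Either case is a contradiction, which proves the claim.

Summing over the $N_b-1\ge m/4$ columns gives $\E\,\Loss\ge c_1\sqrt s/8$. By Lemma~\ref{lm:avg} and padding, $\rall(k,m)\ge c_1\sqrt s/(4m)$. Since $\sigma^2=r/(km)\le48s/m^2$, the bound follows when $m/2\le k\le m-12$ and $m\ge m_0$, for an absolute constant $m_0\ge24$.

\paragraph{The remaining range.}
For any $k\le m-12$, put $m'=\min\{m,\max\{2k,k+12\}\}$. Then $k\le m'-12$, $\sigma(k,m')\ge\sigma(k,m)/\sqrt2$, and $\rall(k,m)\ge\rall(k,m')$. If $m'\ge m_0$, then $m'\le2k$ and the case above applies. Otherwise, Example~\ref{ex:circle} gives $\rall(k,m')\ge2/m_0^3$, which suffices because $\sigma\le1$.
\end{proof}

For part (b) we need a standard testing bound from Le Cam's theory of local asymptotic normality.

\begin{lemma}\label{lm:test}
Consider a sequence of pairs of product measures $P=\prod_aP_a$ and $Q=\prod_aQ_a$ on finite sets, with $dQ_a/dP_a=1+\eta_a$. Suppose that $\max_a\|\eta_a\|_\infty\to0$ and that $V=\sum_a\E_P\eta_a^2$ is bounded. Then for every test between $P$ and $Q$, the average of the two error probabilities is at least $\Phi(-\sqrt V/2)-o(1)$.
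\end{lemma}
\begin{proof}
The average is at least $\frac12\E_P\min\{1,e^Z\}$, where $Z=\sum_a\log(1+\eta_a)$. By passing to subsequences, assume $V\to V_\infty$. Under $P$, the summands of $Z$ are independent and uniformly small. Since $\E_P\eta_a=0$, the sum has mean $-V/2+o(1)$ and variance $V+o(1)$. So $Z$ converges in law to $N(-V_\infty/2,V_\infty)$. For this law, $\E\min\{1,e^Z\}=2\Phi(-\sqrt{V_\infty}/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(b)]
Fix $\gamma\in(0,\frac12]$ and put $L=\lceil\gamma^{-6}\rceil$. Fix an integer $T$ so large that
\begin{equation}\label{eq:T}
T^{-1/3}\le\gamma^6,\qquad 2^L(T^{2/3}+1)\le\gamma T,\qquad 8L^22^L\log(T+1)\le\gamma T .
\end{equation}
Below, $k\to\infty$ and implicit constants depend only on $\gamma$. Let $\delta=t_*/\sqrt k$, and let $H$ be a Hadamard matrix of order $N=\had(\gamma^4k)$. As $t_*<1$, we have $N\delta^2\le\gamma^4$ for large $k$.

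\paragraph{The profile.}
Draw independent uniform signs $\theta_{j,t}$ for $j\in[N]$ and $t\in[T]$. For $a\in[N]$, put $s_{a,t}=\delta\sum_jH_{a,j}\theta_{j,t}$, and let $u_{a,t}$ be the point of $[-\gamma,\gamma]$ nearest to $s_{a,t}$. Given $\theta$, draw matrices $Y^a\in\{\pm1\}^{L\times T}$ with all entries independent and $\E Y^a_{i,t}=u_{a,t}$.

Unconditionally, the columns of $Y^a$ are i.i.d.\ with some law $p$ on $\{\pm1\}^L$, the same for all $a$. Let $\nu^a(y)$ count the columns of $Y^a$ equal to $y$. Set the quotas $q(y)=\lceil Tp(y)+T^{2/3}\rceil$. By~\eqref{eq:T}, their sum $T'$ is at most $(1+\gamma)T$.

We define an $L\times T'$ matrix $\tilde Y^a$ that contains each column $y$ exactly $q(y)$ times. If $\nu^a(y)\le q(y)$ for all $y$, append the missing columns to $Y^a$ in lexicographic order. Otherwise, use a fixed matrix with these column counts. By Chebyshev's inequality, the second case has probability at most $\sum_yTp(y)/T^{4/3}\le\gamma^6$.

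The profile has $NL\ge k$ voters $(a,i)$ and $NT'$ issues $(j,t)$, with opinions $H_{a,j}\tilde Y^a_{i,t}$. Voters from different groups $a$ are orthogonal. Within a group, the Gram matrix is $N\sum_yq(y)yy^\top$. So the distance matrix is nonrandom.

\paragraph{The margins are close to $\delta\theta$.}
Let $t\le T$, and let $\bar y_{a,t}$ be the average of column $t$ of $\tilde Y^a$. We have $\E(s_{a,t}-u_{a,t})^2\le\E s_{a,t}^4/\gamma^2\le3\gamma^6$. Accounting separately for the quotas, the sampling, and the truncation gives
\[
\E(\bar y_{a,t}-s_{a,t})^2\le3\big(4\gamma^6+1/L+3\gamma^6\big)\le24\gamma^6 .
\]
Since $\mu_{j,t}-\delta\theta_{j,t}=\frac1N\sum_aH_{a,j}(\bar y_{a,t}-s_{a,t})$, orthogonality yields
\begin{equation}\label{eq:close}
\frac1N\sum_j\E(\mu_{j,t}-\delta\theta_{j,t})^2\le\frac{24\gamma^6}N\le\frac{25\gamma^2}k .
\end{equation}

\paragraph{The appended columns reveal little.}
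Fix $(C,h)$, and let $C_a\subset[L]$ be the set of members in group $a$. Let $O_a$ consist of $\nu^a$ and the rows of $Y^a$ indexed by $C_a$. Then $X|_C$ is a function of $O_1,\dots,O_N$, and these are independent given $\theta$.

In this step and the next, $\theta$ is fixed and expectations are conditional on it. Define
\[
\xi^a_{i,t}=\frac{Y^a_{i,t}}{1+u_{a,t}Y^a_{i,t}},\qquad
e_{a,t}=\E\Big[\sum_{i\notin C_a}\xi^a_{i,t}\ \Big|\ O_a\Big].
\]
The $\xi$'s are independent and centered. They are bounded by $2$ and have variance at most $1/(1-\gamma^2)$.

Let $W_t$ be the part of column $t$ of $Y^a$ that belongs to non-members, and let $M$ denote the members' rows of $Y^a$. The variables $M,W_1,\dots,W_T$ are independent, and $\nu^a$ takes at most $(T+1)^{2^L}$ values. The chain rule for mutual information therefore gives
\[
\sum_tI(W_t;O_a)=\sum_tI(W_t;\nu^a\mid M)\le I(W_1,\dots,W_T;\nu^a\mid M)\le2^L\log(T+1).
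\]
Now $e_{a,t}$ is the posterior mean of a centered function of $W_t$ that is bounded by $2L$. By Pinsker's inequality, $\E e_{a,t}^2\le8L^2I(W_t;O_a)$. Together with~\eqref{eq:T}, this gives
\begin{equation}\label{eq:leak}
\frac1T\sum_{t\le T}\E e_{a,t}^2\le\gamma .
\end{equation}

\paragraph{Guessing one sign.}
Let $\theta'$ be $\theta$ with the entry $(j,t)$ reversed. This changes each $u_{a,t}$ by some $\Delta_a$ with $|\Delta_a|\le2\delta$, and leaves the other columns alone. The likelihood ratio of $Y^a$ under $\theta'$ against $\theta$ is $\prod_i(1+\Delta_a\xi^a_{i,t})$. Its conditional expectation given $O_a$ is the likelihood ratio $1+\eta_a$ of $O_a$. Thus
\[
\eta_a=\Delta_a\Big(\sum_{i\in C_a}\xi^a_{i,t}+e_{a,t}\Big)+O(\delta^2)=O(\delta).
\]
The two terms in parentheses are uncorrelated, because $\E[e_{a,t}\mid M]=0$. Using $\sum_a|C_a|=k$ and $N\delta^3\to0$, we obtain
\[
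\sum_a\E\eta_a^2\le4v_t(\theta)+o(1),\qquad
v_t(\theta)=\frac{t_*^2}{1-\gamma^2}+\delta^2\sum_a\E e_{a,t}^2=O(1).
\]
All these bounds are uniform in $\theta$, $j$, $t$, and $C$. By Lemma~\ref{lm:test}, the probability that $z_{j,t}$ differs from the planted sign, averaged over $\theta$ and $\theta'$, is at least $\Phi\big(-\sqrt{v_t(\theta)}\big)-o(1)$, again uniformly.

\paragraph{Conclusion.}
By~\eqref{eq:leak}, $\frac1T\sum_tv_t(\theta)\le t_*^2+2\gamma$ for every $\theta$. The function $v\mapsto\Phi(-\sqrt v)$ is convex and decreasing. Averaging over the uniform $\theta$ and over the $NT$ planted issues, we get
\[
\frac1{NT}\sum_{j,t}\P(z_{j,t}\ne\theta_{j,t})\ge\Phi\big(-\sqrt{t_*^2+2\gamma}\big)-o(1).
\]
The loss on an issue is a $1$-Lipschitz function of its margin. So~\eqref{eq:close} and Lemma~\ref{lm:avg} give
\[
\rall(k,NT')\ge\frac2{1+\gamma}\cdot\frac{t_*\Phi\big(-\sqrt{t_*^2+2\gamma}\big)-5\gamma-o(1)}{\sqrt k}.
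\]
For small $\gamma$ and large $k$, this is at least $(\kappa-\varepsilon)/\sqrt k$. Finally, $NT'\le2Tk$ for large $k$, and $T$ depends only on $\gamma$. Padding completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sort}]
Consider sortition on an issue with margin $u>0$ and minority share $p=(1-u)/2$. The average vote of the committee is $2\xi/k-1$ with $\xi$ hypergeometric. For $u\le\frac12$, it therefore satisfies the hypotheses of Lemma~\ref{lm:one} with $v\le1/k$. For $u>\frac12$, the minority's share of the seats has mean $p<\frac14$ and variance at most $p/k$, so it reaches $\frac12$ with probability at most $16p/k$. Negative margins are symmetric. Summing over the issues gives $\AR_m(\SORT)\le1+\kappa/\sqrt k+O(1/k)$.

The ratio of sortition does not depend on $m$ \citep{MST}. Hence it is at least $1+\riw(k,k^2)$, which equals $1+(\kappa+o(1))/\sqrt k$ by Theorem~\ref{th:iw}. This proves the first claim.

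The claims about $\riw$ now follow from Theorem~\ref{th:iw}, since $\sqrt k\,\sigma=\sqrt{(1-k/m)_+}$. For $\rall$, one implication follows from $\rall\le\riw$ and the other from Theorem~\ref{th:all}(b).
\end{proof}

\end{document}
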